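\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mres}{mRes}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

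\begin{document}

\title[Integrability of bi-Hamiltonian lattices]{Bi-Hamiltonian differential-difference equations with a transcendental recursion operator are integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-degenerate local multiplicative Poisson structure, and let $H$ be a compatible rational one, possibly non-local or degenerate. We prove that every differential-difference equation which is Hamiltonian for both is integrable, provided that $HK^{-1}$ satisfies no polynomial equation with constant coefficients. The number of fields, the orders and the leading coefficients of the operators are arbitrary, and the Lenard--Magri recursion is not assumed to be solvable. The integrals of motion come either from traces of powers of the recursion operator or from additive functions on its spectral curve.
\end{abstract}

\maketitle
\tableofcontents

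\section{Introduction}\label{sec:intro}

Since the work of Magri \cite{Mag78} and of Gelfand and Dorfman \cite{GD79}, the usual way to prove that an evolution equation is integrable has been to write it in Hamiltonian form for two compatible Poisson structures $H$ and $K$, and then to solve the Lenard--Magri recursion
\begin{equation}\label{eq:LM}
K\,\delta h_{n+1}=H\,\delta h_n\,.
\end{equation}
For differential-difference equations this method was put on an algebraic basis by De Sole, Kac, Valeri and Wakimoto \cite{DSKVW20,DSKVW19}, through the theory of local and non-local multiplicative Poisson vertex algebras (mPVA).

The method has a well-known gap. Compatibility implies that the solutions of \eqref{eq:LM} are in involution. It does not imply that local solutions exist, or that they are linearly independent. The available criteria \cite{BDSK09,Wan09,DSK13a,DSKT14,Car17,CMW19,DSKVW20} use orthogonality conditions or a special form of the recursion operator, and have to be checked for each pair. For this reason the integrability of the lattices attached to the multiplicative $W$-algebras was left as a conjecture in \cite[Sec.~4.3, 9.4]{DSKVW19}. Behind such cases stands the question in the title of Kupershmidt's paper \cite{Kup87}: is a bi-Hamiltonian system necessarily integrable? In the present paper we give a general answer for differential-difference equations.

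Let us recall the setting. Fix a domain $U\subset\mb C^\ell$. A \emph{configuration} is a sequence $\mathbf u=(\mathbf u_n)_{n\in\mb Z}$ of points of $U$. Let $\mc F$ be the field of meromorphic functions of finitely many coordinates $u_{i,n}$ of a configuration, with the automorphism $S(u_{i,n})=u_{i,n+1}$. Let $\mc F(S)$ be the skewfield of rational difference operators. A \emph{rational Poisson structure} is a matrix in $\Mat_\ell\mc F(S)$ whose symbol defines an mPVA on $\mc F$ \cite[Sec.~5]{DSKVW19}. It is \emph{local} if its entries lie in $\mc F[S,S^{-1}]$. A square matrix over $\mc F(S)$ is \emph{non-degenerate} if it is invertible.

As usual, conserved densities are allowed to lie in an extension of the original algebra of functions. For a configuration $\mathbf u$ of period $p$ we use
$$
\mc O=\prod_{j\in\mb Z/p\mb Z}\mc O_{S^j\mathbf u}\,,
$$
where $\mc O_{\mathbf v}$ is the algebra of germs at $\mathbf v$ of holomorphic functions of finitely many $u_{i,n}$. This is an algebra of difference functions. We write $\tint:\mc O\to\mc O/(S-1)\mc O$ for the map to local functionals, and $\delta$ for the variational derivative.

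Let $H=AB^{-1}$ be a minimal fractional decomposition. The equation $\frac{du}{dt}=X$, with $X\in\mc O^\ell$, is \emph{bi-Hamiltonian} if
$$
X=K\delta g=Af\,,\qquad Bf=\delta g'\,,
$$
for some local functionals $g,g'$ and some $f\in\mc O^\ell$. In this case $X$ belongs to the Lie algebra $\mf S\subset\mc O^\ell$ of evolutionary vector fields preserving both $H$ and $K$. Put
\begin{equation}\label{eq:calH}
\mc H=\big\{h\in\mc O/(S-1)\mc O\ \big|\ K\delta h\in\mf S,\ \ X(h)=0\text{ for all }X\in\mf S\big\}\,.
\end{equation}
We call an operator \emph{transcendental} if it is not annihilated by a non-zero polynomial with complex coefficients.

\begin{theorem}\label{thm:main}
Let $K$ be a non-degenerate local Poisson structure on $\mc F$, and let $H$ be a compatible rational Poisson structure. Suppose that $R=HK^{-1}$ is transcendental. Then, for every sufficiently large $p$ and every $\mathbf u$ in a dense open set of $p$-periodic configurations, the space $\mc H$ is infinite-dimensional.
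\end{theorem}

Recall that a Hamiltonian equation is \emph{integrable} if it has infinitely many linearly independent local integrals of motion in involution \cite[Sec.~3.3]{DSKVW19}.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, every bi-Hamiltonian equation is integrable. The elements of $\mc H$ are integrals of motion of all these equations. They are in involution for $K$, and for $H$ whenever that bracket is defined. Their $K$-Hamiltonian flows span an infinite-dimensional central subalgebra of $\mf S$.

In particular, for $\ell=1$, every equation which is Hamiltonian for two non-proportional compatible rational Poisson structures, one of them local, is integrable.
\end{corollary}

The assumption on $R$ cannot be dropped, and neither can the passage from $\mc F$ to $\mc O$. Also, the integrals cannot always be found by continuing a Lenard--Magri sequence through the given equation. Examples are given in Section \ref{sec:ex}. We do not treat pairs in which both structures are non-local, and we do not discuss Liouville completeness on periodic lattices.

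The proof has two parts. In Section \ref{sec:2} we show that the traces of the powers of a recursion operator always solve \eqref{eq:LM}. In Section \ref{sec:3} we establish a dichotomy: either a Newton polygon argument shows that such traces are independent, or the linearization of $R$ at a generic periodic configuration has a non-trivial spectral curve. In the second case the traces may all be trivial, and a different construction is needed. In Section \ref{sec:4} we build integrals as power series, starting from their quadratic parts. The only obstruction occurs in degree three, and it vanishes if the frequency $\omega$ of the linearized flow satisfies
\begin{equation}\label{eq:res}
\omega(\rho_1)+\omega(\rho_2)+\omega(\rho_3)=0\quad\text{whenever}\quad\rho_1\rho_2\rho_3=1\,,
\end{equation}
where the $\rho_i$ are Floquet multipliers of the linearized pencil $H-zK$. The key observation is that \eqref{eq:res} always has infinitely many admissible solutions. They are made from valuations of the field generated by the multipliers. In Section \ref{sec:5} we prove that the resulting series depend on finitely many sites, converge, and are conserved by all of $\mf S$.

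Several tools have precedents. In finite dimensions, the recursion for traces is due to Magri and Morosi \cite{MM84}, and the local integrability of bi-Hamiltonian systems was analysed by Olver \cite{Olv90}. Residues of formal recursion operators are the canonical densities of the symmetry approach \cite{Yam06}. Our involutive operators are the preHamiltonian operators of \cite{CMW19,CMW20}. Lemma \ref{lem:slope} is a form of the Dieudonn\'e--Manin slope decomposition. Lemma \ref{lem:coh} follows the method used for Poisson cohomology in \cite{DSK13b,CW20,CV24}, and cochains polynomial in the parameter of a pencil appear in \cite{LZ13}. Symmetries are constructed degree by degree in \cite{SW98,MNW22}, and conditions like \eqref{eq:res} go back to Zakharov and Schulman \cite{ZS80}. To our knowledge, Corollary \ref{cor:main} is new even for one field.

The base field is $\mb C$ throughout.

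\section{Rational Poisson structures and their foliations}\label{sec:2}

In this section $\mc V$ is either $\mc F$ or $\mc O$. In the second case we assume that both expansions of the rational operators in use have coefficients in $\mc O$. This will be arranged in Section \ref{sec:base}.

\subsection{Operators as infinite matrices}

We write $u^\alpha=u_{i,n}$ and $\partial_\alpha=\partial/\partial u^\alpha$ for $\alpha=(i,n)$. An operator $T=\sum_kT_kS^k$ is identified with the infinite matrix whose $(m,n)$ block is $S^m(T_{n-m})$. The adjoint $T^*$ is then the transposed matrix. Unless otherwise stated, rational operators are expanded in powers of $S^{-1}$, so that they act on sequences vanishing for $n\ll0$. The \emph{order} of $T$ is the largest $k$ with $T_k\neq0$.

Let $\mc E$ be the space of finitely supported sequences with entries in $\mc V^\ell$. We view its elements as vector fields or as $1$-forms. Non-degenerate operators are injective on $\mc E$. An element $Y\in\mc V^\ell$ is identified with the sequence $(S^nY)$ and with the corresponding evolutionary vector field. If $D_Y$ is its Fr\'echet derivative, the Lie derivative of a skewadjoint operator $P$ is
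$$
\mc L_YP=Y(P)-D_YP-PD_Y^*\,.
$$
If $Y$ preserves $H$ and $K$, then
\begin{equation}\label{eq:lax}
Y(R)=[D_Y,R]\,.
\end{equation}

The symbol of a rational operator is the half-sum of its expansions in $S$ and in $S^{-1}$. Thus $H$ is a Poisson structure when this half-sum, as an infinite matrix, defines a Poisson bracket on $\mc V$. This is the lattice Poisson algebra of the mPVA.

Since $\mc F[S,S^{-1}]$ is a principal ideal domain on both sides, the minimal decomposition $H=AB^{-1}$ satisfies $A'A+B'B=1$ for some difference operators $A',B'$. Put
$$
P=H-zK\,,\qquad a=PB=A-zKB\,.
$$
Then $B^*P=-a^*$. For a derivation $\partial$ of $\mc V$, and for either expansion of $P$, we get
\begin{align}
B^*(\partial P)B&=B^*(\partial a)+a^*(\partial B)\,,\label{eq:loc1}\\
B^*(\mc L_YP)B&=B^*Y(a)+a^*Y(B)-B^*D_Ya+a^*D_Y^*B\,.\label{eq:loc2}
\end{align}
The right-hand sides are local. The Jacobi identity, evaluated on the $1$-forms $Bf,Bf',Bf''$ with $f,f',f''\in\mc E$, reads
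\begin{equation}\label{eq:jac}
\sum_{\text{cyclic}}f'\cdot B^*(\partial_{af}P)B\,f''=0\,,
\end{equation}
where $\partial_w$ is the derivative along the vector field $w$.

\subsection{Involutive operators}

Let $b$ be an $\ell\times\ell$ difference operator over $\mc V$, injective on $\mc E$. We call it \emph{involutive} if the space of vector fields $b\mc E$ is closed under commutators. The same definition applies over $\mc V[z]$. The columns of an involutive operator satisfy $[b_\alpha,b_\beta]=\sum_\gamma c_{\alpha\beta}^\gamma b_\gamma$. The coefficients are unique and translation covariant, and they vanish unless the three sites are within a bounded distance. On the superalgebra $\mc A=\mc V[\theta^\alpha]$, with odd generators $\theta^\alpha$, put
$$
du=b\,\theta\,,\qquad d\theta^\gamma=-\tfrac12\sum_{\alpha,\beta}c^\gamma_{\alpha\beta}\theta^\alpha\theta^\beta\,.
$$
This is the de Rham differential along the foliation $b\mc E$. It commutes with $S$, so it descends to
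$$
\mc C=\mc A/(S-1)\mc A=\bigoplus_j\mc C^j\,,
$$
where $j$ is the degree in $\theta$. The elements of $\mc C^0$ are local functionals. Those of $\mc C^1$ are uniquely of the form $\tint\theta\cdot y$ with $y\in\mc V^\ell$. Those of $\mc C^2$ are uniquely of the form $\frac12\tint\theta\cdot T\theta$ with $T$ a skewadjoint difference operator.

\begin{lemma}\label{lem:inv}
\begin{enumerate}[(a)]
\item The operator $a$ is involutive, and its differential has the form $d=d_H-zd_K$, where $d_K$ is the differential of $KB$.
\item For $h\in\mc C^0$ and $Y\in\mc V^\ell$,
$$
d_Kh=-\tint B\theta\cdot K\delta h\,,\qquad
d\tint B\theta\cdot Y=\pm\tfrac12\tint\theta\cdot B^*(\mc L_YP)B\,\theta\,.
$$
\item For $f\in\mc V^\ell$ and $\xi=Bf$, we have $\mc L_{af}P=P(D_\xi^*-D_\xi)P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[\xi,\xi']$ be the Koszul bracket of finitely supported $1$-forms with respect to $P$. It is finitely supported and of degree at most one in $z$. As in any Poisson algebra,
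\begin{gather*}
P[\xi,\xi']=[P\xi,P\xi']\,,\\
(P\xi)(\xi'\cdot Y)-(P\xi')(\xi\cdot Y)-[\xi,\xi']\cdot Y=\pm\,\xi\cdot(\mc L_YP)\xi'\,,\\
\xi'\cdot(\mc L_{P\xi}P)\xi''=\xi'\cdot P(D_\xi^*-D_\xi)P\,\xi''\,.
\end{gather*}
Take $\xi,\xi'\in B\mc E$ and put $\zeta=[\xi,\xi']$. By the first identity $P\zeta$ is finitely supported. Since $K$ is local, so is $H\zeta$. Here $H$ is the half-sum of two expansions, whose values on $\zeta$ have supports bounded on opposite sides. Hence each of these two values is finitely supported. As $B^{-1}=A'H+B'$, we obtain $\zeta\in B\mc E[z]$. This proves (a).

The first formula in (b) is immediate, and the second one is the second identity above. In the third identity take $\xi=Bf$, $\xi'=Bf'$, $\xi''=Bf''$. By \eqref{eq:loc2}, for fixed $f',f''\in\mc E$ both sides involve only finitely many entries of $f$. So the identity holds for all sequences $f$, and this gives (c).
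\end{proof}

By (c), Hamiltonian vector fields of $H$ preserve $H$. In particular, bi-Hamiltonian equations lie in $\mf S$. By (b), we have $K\delta h\in\mf S$ if and only if $d_Hd_Kh=0$.

\subsection{Traces}

For $T\in\Mat_\ell\mc V((S^{-1}))$ put $\Tr T=\tint\tr\mres T$, where $\mres$ is the coefficient of $S^0$. This functional vanishes on commutators.

\begin{proposition}\label{prop:trace}
Let $P_1,P_2$ be a basis of the span of $H$ and $K$, with $P_1$ invertible. Put $I_n=\frac1n\Tr(P_2P_1^{-1})^n$. Then
\begin{equation}\label{eq:traceLM}
(P_1B)^*\delta I_{n+1}=(P_2B)^*\delta I_n\,,\qquad n\geq1\,.
\end{equation}
If $\mc V=\mc O$, then $I_n\in\mc H$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Let $P_t=P_1-tP_2$, $\xi=Bf$ and $Y=P_t\xi$. Multiply the identity of Lemma \ref{lem:inv}(c) for $P_t$ by the power series $P_t^{-1}$, and take the trace:
$$
\Tr\big(P_t^{-1}Y(P_t)\big)=\Tr\big(D_Y+D_Y^*+(D_\xi^*-D_\xi)P_t\big)\,.
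$$
The right-hand side has degree at most one in $t$. The left-hand side equals
$$
\Tr\big(P_1^{-1}Y(P_1)\big)-\sum_{n\geq1}t^nY(I_n)\,.
$$
The coefficient of $t^{n+1}$ gives $(P_1Bf)(I_{n+1})=(P_2Bf)(I_n)$ for all $f\in\mc V^\ell$. The pairing $\tint f\cdot y$ is non-degenerate, as one sees by taking for the entries of $f$ variables at a distant site. So \eqref{eq:traceLM} follows.

In terms of the corresponding linear combinations of $d_H$ and $d_K$, equation \eqref{eq:traceLM} says that $d_{P_1}I_{n+1}=d_{P_2}I_n$. Hence $d_{P_1}d_{P_2}I_n=0$, that is, $d_Hd_KI_n=0$. Finally, for $X\in\mf S$ and $T=P_2P_1^{-1}$ we have $X(T)=[D_X,T]$, so $X(I_n)=0$.
\end{proof}

\section{The recursion operator near a periodic configuration}\label{sec:3}

\subsection{The algebraic part}\label{sec:alg}

The operator $R$ acts on the right vector space $\mc F(S)^\ell$. By finite dimensionality, there is a monic polynomial $\mu$ such that $\Ker\mu(R)$ contains the kernel of every non-zero polynomial in $R$. Then $\mc F(S)^\ell=\im\mu(R)\oplus\Ker\mu(R)$. Let $r$ be the dimension of the second summand. Since $R$ is transcendental, $r<\ell$.

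The columns $\xi\in\mc F[S,S^{-1}]^\ell$ with $\mu(R^*)\xi=0$ form a direct summand of rank $r$. Let $N$ be the $\ell\times r$ matrix formed by a basis of it. It has a left inverse $N'$ which is a difference operator, and $\Ker N^*=\im\mu(R)$. So there is $G\in GL_\ell(\mc F(S))$ such that
\begin{equation}\label{eq:split}
G^{-1}RG=R'\oplus R''\,,\qquad\text{the last $r$ rows of $G^{-1}$ form $N^*$}\,.
\end{equation}
Here $\mu(R'')=0$, and every non-zero polynomial in $R'$ is invertible.

At the roots of $\mu$ the operator $a$ may degenerate. We repair this by enlarging the foliation.

\begin{lemma}\label{lem:modif}
There is a factorization $a=\tilde a\,e$ into difference operators over $\mc F[z]$ with the following properties.
\begin{enumerate}[(a)]
\item The operator $e$ has an inverse which is a difference operator over $\mc F[z,\mu^{-1}]$.
\item The operator $\tilde a$ is involutive, and $\tilde a(c)$ is non-degenerate for all $c\in\mb C$.
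\item There are a non-degenerate $r\times r$ difference operator $\Gamma$, and an $\ell\times r$ difference operator $J$ over $\mc F[z]$, such that $eJ$ is divisible by $\mu$ and
$$
BJ=N\Gamma z^{\deg\mu-1}+\text{lower powers of }z\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\tilde a=a$. If $\tilde a(c)$ is degenerate, then $\mu(c)=0$, and there is $T\in GL_\ell(\mc F[S,S^{-1}])$ such that the last column of $\tilde a(c)T$ vanishes. Replace $\tilde a$ by $\tilde aT$ with the last column divided by $z-c$. The cokernel of $a=(R-z)KB$ on $\mc F(S)[z]^\ell$ has dimension $\ell$ over $\mc F(S)$, and each step lowers this dimension. So the process stops. This gives (a) and the non-degeneracy in (b).

By (a) and Lemma \ref{lem:inv}(a), the commutator of two elements of $\tilde a\mc E[z]$ is $\tilde af$ with $f\in\mc E[z,\mu^{-1}]$. If $f$ had a pole at $c$, its leading coefficient would be killed by $\tilde a(c)$, which is impossible. This proves (b).

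For (c), put
$$
J=B^{-1}\,\frac{\mu(z)-\mu(R^*)}{z-R^*}\,N\Gamma\,,
$$
where $\Gamma$ is chosen to clear the denominators. Since $P=K(R^*-z)$, we have $\tilde a\,eJ=-\mu KN\Gamma$. By the same argument with leading coefficients, $eJ/\mu$ has no poles.
\end{proof}

\subsection{Slopes}\label{sec:slopes}

Let $\mb D=\mc F((S^{-1}))$. By the composition factors of a matrix over $\mb D$ we mean those of the right vector space on which it acts, with respect to invariant subspaces.

\begin{lemma}\label{lem:slope}
Let $T$ be an invertible matrix over $\mb D$. Some power $T^k$, $k\geq1$, is conjugate to a block triangular matrix whose diagonal blocks correspond to the composition factors of $T$ and have the form
$$
M_jS^{n_j}+\text{lower terms}\,,
$$
with $M_j$ invertible matrices over $\mc F$. The other blocks can be made to have arbitrarily negative order.
\end{lemma}

\begin{proof}
The last claim follows by conjugating with a block diagonal matrix of powers of $S$. So assume that $T$ is irreducible on a space $V$ of dimension $m$. It suffices to find an $\mc F[[S^{-1}]]$-lattice $\Lambda\subset V$ with $T^k\Lambda=\Lambda S^n$ for some $k\geq1$ and $n$.

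For $v\neq0$ the vectors $T^iv$, $0\leq i<m$, form a basis. Write $T^mv=\sum_{i<m}T^iv\,f_i$. Let $s=n/k$ be the maximum of the numbers $\ord f_i/(m-i)$, and let $i_0$ be the least index at which it is attained. Define
$$
\Big|\sum_iT^iv\,x_i\Big|=\max_i\,(is+\ord x_i)\,.
$$
Then $|Tw|\leq|w|+s$ for all $w$. Suppose that the maximum defining $|w|$ is attained only at indices $i\geq i_0$. The $i$-th coordinate of $Tw$ is $x_{i-1}+f_ix_{m-1}$. It follows that $Tw$ has the same property, and that $|Tw|=|w|+s$. This applies to $w=T^{m-1}v$ and to all its iterates.

The semilinear map $\Phi(w)=T^kwS^{-n}$ preserves the lattice $\Lambda=\{w\mid|w|\leq0\}$. Apply Fitting's lemma to the quotients $\Lambda/\Lambda S^{-j}$ and pass to the limit. We get $\Lambda=\Lambda'\oplus\Lambda''$, with $\Phi$ bijective on $\Lambda'$ and topologically nilpotent on $\Lambda''$. The subspace $\Lambda''\mb D=\{w\mid\Phi^jw\to0\}$ is $T$-invariant and does not contain $T^{m-1}v$. Hence it is zero, and $\Phi\Lambda=\Lambda$.
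\end{proof}

We call $n_j/k$ the \emph{slope} of the $j$-th factor. It is negative exactly when the powers of $T$ tend to zero on this factor.

\begin{proposition}\label{prop:dich}
There is $z_1\in\mb C$ with $\mu(z_1)\neq0$ such that one of the following holds.
\begin{enumerate}[(I)]
\item For a suitable $G$ in \eqref{eq:split} and some polynomial $\phi$, the operator
$$
\Theta=\phi\big((R'-z_1)^{-1}\big)
$$
is a block matrix with diagonal blocks $M_jS^{-n_j}+\text{lower terms}$. Here $n_j>0$, the $M_j$ are invertible, and the other blocks have order less than $-\max_jn_j$.
\item The operator $(R-z_1)^{-1}$ is conjugate over $\mc F(S)$ to $M+O(S^{-1})$, where the characteristic polynomial of $M\in\Mat_\ell\mc F$ has a non-constant coefficient.
\end{enumerate}
\end{proposition}

\begin{proof}
On a composition factor of $R$ over $\mb D$, the operator $R-c$ is topologically nilpotent for at most one $c\in\mb C$, because the difference of two commuting topologically nilpotent operators is topologically nilpotent. So we can choose $z_1$ with $\mu(z_1)\neq0$ such that $T=(R-z_1)^{-1}$ has no positive slopes. By Lemma \ref{lem:slope} some power $T^k$ preserves a lattice $\Lambda$, and then $T$ preserves $\sum_{i<k}T^i\Lambda$. Thus $T$ is conjugate to $M+O(S^{-1})$.

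Let $\chi$ be the characteristic polynomial of $M$. If it has a non-constant coefficient, we are in case (II). Otherwise $\chi(T)$ is topologically nilpotent, by the Cayley--Hamilton theorem. So $\chi((R'-z_1)^{-1})$ is invertible and has only negative slopes. Lemma \ref{lem:slope} then gives (I), with $\phi$ a power of $\chi$.

In both cases the conjugating matrix may be replaced by a sufficiently long truncation. This makes it rational and does not affect the stated form.
\end{proof}

\subsection{The base point}\label{sec:base}

Make a finite list of rational operators as follows. It contains $A$, $B$, $A'$, $B'$, $K$, $N$, $N'$, $\Gamma$ and $G$, and the matrices and conjugating operators of Proposition \ref{prop:dich}. It contains the coefficients of the polynomials in $z$ occurring in Lemmas \ref{lem:inv} and \ref{lem:modif}, including the structure constants, $eJ/\mu$, and a multiple of $e^{-1}$ by a power of $\mu$. It contains the inverses of $B$, $K$, $\Gamma$, $\mu(R')$, $R-z_1$, the $M_j$, the conjugating operators, and the $\tilde a(c)$ with $\mu(c)=0$. Finally, it is closed under adjoints.

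The coefficients of both expansions of these operators are polynomials in the shifts of finitely many elements of $\mc F$. Let $p$ exceed the length of an interval of sites on which all these elements depend. Then all their shifts are holomorphic on a dense open set of $p$-periodic configurations. We take $\mathbf u$ in this set. All the identities obtained so far hold over $\mc O$.

\begin{proof}[Proof of Theorem \ref{thm:main} in case (II)]
By Proposition \ref{prop:trace}, with $P_1=H-z_1K$ and $P_2=K$, the functionals $\tint\tr M^n$ lie in $\mc H$. Evaluate them on $p$-periodic configurations near $\mathbf u$ by summing over a period. We get the power sums $\sum\lambda^n$ of the eigenvalues of $M,S(M),\dots,S^{p-1}(M)$.

Suppose that these functions span a finite-dimensional space. Then so do the sequences $(\sum\lambda^n)_{n\geq1}$ attached to the various configurations. Geometric progressions with distinct non-zero ratios are linearly independent. Hence only finitely many numbers $\lambda$ occur, and the characteristic polynomial of $M$ is constant. This is a contradiction.
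\end{proof}

Functionals, evolutionary vector fields and operators over $\mc O$ are the same as $S^p$-invariant ones defined near $\mathbf u$. We merge $p$ consecutive sites into one and translate the coordinates. So from now on $p=1$ and $\mathbf u=0$; only the proof of Lemma \ref{lem:order} returns to the original lattice.

A subscript $0$ on an operator denotes its value at $u=0$. This is a matrix of rational functions of a commuting variable $\kappa$, which stands for $S$. A \emph{formal series} is a sum $\sum_kf_k$ of difference polynomials, with $f_k$ homogeneous of degree $k$. The number of variables in $f_k$ need not be bounded.

\begin{lemma}\label{lem:inj}
Let $T$ be a square difference operator over $\mc O$ with $\det T_0\neq0$. If $f$ is a vector of formal series with $f(0)=0$ and $Tf=0$, then $f=0$.
\end{lemma}

\begin{proof}
The lowest homogeneous term of $f$ is killed by $\det T_0(S)$. A non-zero Laurent polynomial in $S$ is injective on homogeneous polynomials of positive degree, as one sees by looking at the rightmost variable.
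\end{proof}

Until the end of the proof of Theorem \ref{thm:main} we assume case (I).

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(a)]
\item The matrix $R_0'(\kappa)$ has no constant eigenvalue, and $\det\tilde a_0(c)\neq0$ for all $c\in\mb C$.
\item Let $\mathsf Z$ be an infinite complex matrix with finitely many non-zero entries. If
$$
\mathsf ZK_0+K_0\mathsf Z^*=0\,,\qquad B_0^*\mathsf ZA_0-A_0^*\mathsf Z^*B_0=0\,,\qquad N_0^*\mathsf Z=0\,,
$$
then $\mathsf Z=0$.
\item A formal vector field $Z$ which preserves $H$ and $K$, satisfies $N^*Z=0$, and has no constant or linear terms, is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $\Theta_0$ is invertible over $\mb C((\kappa^{-1}))$ and its powers tend to zero. So it has no constant eigenvalue, and neither has $R_0'$. Therefore $a_0(c)$ and $\tilde a_0(c)$ are non-degenerate when $\mu(c)\neq0$. The roots of $\mu$ are covered by the choice of $\mathbf u$.

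(b) Regard all the matrices as endomorphisms of $\mb C((\kappa^{-1}))^\ell$. The second equation gives $\mathsf ZH_0+H_0\mathsf Z^*=0$. Together with the first, it shows that $\mathsf Z$ commutes with $R_0$. So $\im\mathsf Z$ is a finite-dimensional complex subspace of $\Ker N_0^*$, invariant under $R_0$. On $\Ker N_0^*$ the operator $R_0$ is conjugate to $R'_0$. By (a), this subspace is zero.

(c) Let $Z_k$, $k\geq2$, be the lowest term. By \eqref{eq:loc2}, every derivative of order $k-1$ of the matrix $D_{Z_k}$ satisfies the assumptions of (b).
\end{proof}

\section{Formal integrals of motion}\label{sec:4}

We expand cochains in Taylor series. Let $\mc A_m$ and $\mc C_m$ denote the polynomial parts of total degree $m$ in $u$ and $\theta$. The differential of an involutive operator $b$ expands as $d_0+d_1+\cdots$, where $d_k$ raises this degree by $k$. The leading term is given by $d_0u=b_0\theta$ and $d_0\theta=0$.

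\subsection{Cohomology of the linearized complex}

Let $\Bbbk$ be $\mb C$, $\mb C(z)$ or $\mb C[z]$, and take cochains with coefficients in $\Bbbk$. Let $b_0\in\Mat_\ell\Bbbk[\kappa^{\pm1}]$ have non-zero determinant. If $\Bbbk=\mb C[z]$, we assume this for every value of $z$. Identify the linear forms in $\theta$ with rows over $\Bbbk[\kappa^{\pm1}]$, so that $S$ acts as $\kappa$. Let $Q$ be the quotient of the module of rows by the rows of $b_0$.

\begin{lemma}\label{lem:coh}
For $m\geq1$, we have $H^j(\mc C_m,d_0)=0$ if $j\leq m-2$, and
$$
H^{m-1}(\mc C_m,d_0)\simeq\Ker\big(S-1\ \big|\ \textstyle\bigwedge^m_\Bbbk Q\big)\,.
$$
This $\Bbbk$-module is torsion-free. The isomorphism is equivariant for the derivations of $\mc A$ which act linearly on $u$ and on $\theta$, and commute with $S$ and $d_0$.
\end{lemma}

\begin{proof}
The complex $\mc A_1$ has two terms, both free over $\Bbbk$. Its differential is injective, with cokernel $Q$. The module $Q$ is torsion-free. Indeed, if $\Bbbk=\mb C[z]$ and $(z-c)y=y'b_0$, then $y'(c)b_0(c)=0$, so $y'$ is divisible by $z-c$. Hence $Q$ is flat.

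The complex $\mc A_m$ is the $m$-th graded symmetric power of $\mc A_1$. By the K\"unneth formula its only cohomology is the flat module $\bigwedge^mQ$, in degree $m$. Now use the long exact sequence of
$$
0\longrightarrow\mc A_m\xrightarrow{\ S-1\ }\mc A_m\longrightarrow\mc C_m\longrightarrow0\,.\qedhere
$$
\end{proof}

\subsection{Additive functions on the spectral curve}

Let $\Delta(z,\kappa)=\det(z-R_0'(\kappa))$ and $\mc B=\mb C(\kappa)[z]/(\Delta)$. By Lemma \ref{lem:rigid}(a), non-zero polynomials in $z$ are invertible in $\mc B$. So $\mc B$ is also a finite-dimensional algebra over $\mb C(z)$, generated by $\kappa$.

Let $\mb L$ be a splitting field of this algebra, Galois over $\mb C(z)$. The eigenvalues $\rho\in\mb L$ of $\kappa\in\mc B$ will be called \emph{multipliers}. They are the non-constant solutions of $\det a_0(z,\rho)=0$. There is at least one, because $r<\ell$. The elements of $\mc B$ which are semisimple over $\mb C(z)$ form a subalgebra $\mc B_s$. We identify it with the algebra of Galois equivariant $\mb L$-valued functions on the set of multipliers.

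To $\omega\in\mc B_s$ we attach the matrix
$$
\Omega=G_0\big(\omega(R_0',\kappa)\oplus0\big)G_0^{-1}\in\Mat_\ell\mb C(\kappa)\,.
$$
The map $\omega\mapsto\Omega$ is injective. By the Chinese remainder theorem, $\Omega$ is a polynomial in $R_0$ with coefficients in $\mb C(\kappa)$.

We have $R_0^*=K_0^{-1}R_0K_0$. Hence $\Delta$ is invariant under $\kappa\mapsto\kappa^{-1}$, and $R_0P_0=P_0R_0^*$. It follows that
\begin{equation}\label{eq:odd}
\Omega P_0+P_0\Omega^*=0\qquad\text{if }\ \omega(\rho^{-1})=-\omega(\rho)\ \text{ for all multipliers }\rho\,.
\end{equation}

We call $\omega$ \emph{additive} if it is the restriction of a group homomorphism $\mb L^\times\to\mb L$ vanishing on $\mb C^\times$.

\begin{lemma}\label{lem:add}
Let $q\in\mb C[\kappa^{\pm1}]$ be non-zero. The additive functions $\omega\in\mc B_s$ with $\Omega\in q\Mat_\ell\mb C[\kappa^{\pm1}]$ form an infinite-dimensional space $\mc W_q$. No multiplier is a common zero of this space.
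\end{lemma}

\begin{proof}
Fix a multiplier $\rho_0$. It is not constant, so $v_{\mf p}(\rho_0)\neq0$ for some place $\mf p$ of $\mb L$. Let $\Gal_{\mf p}$ be the stabilizer of $\mf p$ in the Galois group $\Gal$. Consider the functions $f\in\mb L$ which are fixed by $\Gal_{\mf p}$ and have no pole other than $\mf p$. By the Riemann--Roch theorem for the fixed field, they form an infinite-dimensional space. Put
\begin{equation}\label{eq:omega}
\omega_f(y)=\sum_{\sigma\in\Gal}v_{\mf p}(\sigma^{-1}y)\,\sigma(f)\,,\qquad y\in\mb L^\times\,.
\end{equation}
This is a Galois equivariant homomorphism vanishing on $\mb C^\times$. The polar part of $\omega_f(\rho_0)$ at $\mf p$ is that of $|\Gal_{\mf p}|\,v_{\mf p}(\rho_0)f$. So the $\omega_f(\rho_0)$ span an infinite-dimensional space.

The term of \eqref{eq:omega} indexed by $\sigma$ can have a pole only at $\sigma\mf p$, and only if $y$ has a zero or a pole there. Thus $\omega_f(\rho)$ is integral over $\mb C[\rho^{\pm1}]$ for every multiplier $\rho$. In other words, $\omega_f$ lies in the integral closure $\mc N$ of $\mb C[\kappa_s^{\pm1}]$ in $\mc B_s$, where $\kappa_s$ is the semisimple part of $\kappa$.

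It remains to see that $\Omega\in q\Mat_\ell\mb C[\kappa^{\pm1}]$ on a subspace of finite codimension in $\mc N$. The ring $\mc N$ is finite over $\mb C[\kappa_s^{\pm1}]$, and $\kappa-\kappa_s$ is nilpotent. So the subring $\mc N[\kappa^{\pm1}]\subset\mc B$ is finite over $\mb C[\kappa^{\pm1}]$. The matrices attached to its elements therefore have a common denominator $q_1(\kappa)$. Put $q_2=qq_1$. For large $k$ we have $q_2(\kappa_s)^k\in q_2(\kappa)\mc N[\kappa^{\pm1}]$, again by nilpotency. The ideal $q_2(\kappa_s)^k\mc N$ is the required subspace.
\end{proof}

We now fix $q$. Let $Q$ be the module of Lemma \ref{lem:coh} for $b_0=a_0$ and $\Bbbk=\mb C(z)$. Then $Q\otimes\mb L=\bigoplus Q_\rho$ is the sum of the generalized eigenspaces of $\kappa$. The eigenvalues are the multipliers and finitely many non-zero constants. We take $q$ so divisible that the following conditions hold for all $\omega\in\mc W_q$.
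\begin{enumerate}[(q1)]
\item The matrix $K_0^{-1}\Omega$ is a Laurent polynomial vanishing at $\kappa=1$.
\item The matrix $\Omega^\flat=(K_0B_0)^{-1}\Omega K_0B_0$ is a Laurent polynomial. It is divisible by a scalar polynomial in $\kappa$ which kills $Q_\rho$ for all constant $\rho$.
\item The matrix $\Omega$ is divisible by $(\kappa-1)^\nu$, where $\nu-1$ is the order of vanishing at $x=1$ of the determinant of the linear map
$$
W\mapsto WR_0'(\kappa)-R_0'(x\kappa)W\,.
$$
\end{enumerate}
The determinant in (q3) is a non-zero rational function of $x$ and $\kappa$, because the eigenvalues of $R_0'$ are not constant.

\subsection{Construction of the series}

\begin{proposition}\label{prop:formal}
For every $\omega\in\mc W_q$ there is a formal functional
$$
h=\tfrac12\tint u\cdot K_0^{-1}\Omega u+\text{higher terms}
$$
such that $Y=K\delta h$ preserves $H$ and $K$, and $N^*Y=0$.
\end{proposition}

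\begin{proof}
Put $\eta_2=\tint B_0\theta\cdot\Omega u$.

\emph{Step 1. Over $\mb C(z)$, the cochain $\eta_2$ extends to a cocycle of $d$ modulo terms of degree at least $4$.} Consider the cochain $\tint B\theta\cdot\Omega u$, whose leading term is $\eta_2$. By Lemma \ref{lem:inv}(b) and \eqref{eq:odd}, its differential starts in degree $3$. We must show that this cubic term is $d_0$-exact.

Let $\pi\in\mc C^2_3$ be the cochain corresponding to the local trilinear form
$$
\pi(w;f,f')=f\cdot B_0^*(\partial_wP)_0B_0f'\,,
$$
see \eqref{eq:loc1}. By \eqref{eq:jac} at $u=0$, we have $d_0\pi=0$. Let $\tau$ be the derivation of $\mc A$ given by $\tau u=\Omega u$ and $\tau\theta=\Omega^\flat\theta$. By \eqref{eq:odd},
$$
B_0\Omega^\flat=-\Omega^*B_0\,,\qquad a_0\Omega^\flat=\Omega a_0\,.
$$
The second identity says that $\tau$ commutes with $d_0$. The linear part of $\mc L_{\Omega u}P$ in the direction $w$ is
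$$
(\partial_{\Omega w}P)_0-\Omega(\partial_wP)_0-(\partial_wP)_0\Omega^*\,.
$$
So the first identity shows that the cubic term in question is $\pm\tau\pi$.

The derivation $\tau$ acts on $Q$ as right multiplication by $\Omega^\flat$. By (q2) it is zero on $Q_\rho$ for constant $\rho$. Let $\rho$ be a multiplier. Non-zero elements of $\mb C[\kappa]$ are invertible on $Q_\rho$. So right multiplication by $K_0B_0$ identifies $Q_\rho$ with the corresponding component of the cokernel of $R_0-z$. There $R_0$ acts as $z$, and hence $\Omega$ acts as the element $\omega\in\mc B_s$, that is, as the scalar $\omega(\rho)$. Thus $\tau=\omega(\rho)$ on every $Q_\rho$, where $\omega(\rho)=0$ for constant $\rho$.

By Lemma \ref{lem:coh}, the class of $\pi$ lies in
$$
\sum_{\rho_1\rho_2\rho_3=1}Q_{\rho_1}\wedge Q_{\rho_2}\wedge Q_{\rho_3}\,.
$$
On each summand $\tau$ acts as $\omega(\rho_1)+\omega(\rho_2)+\omega(\rho_3)$. This is zero because $\omega$ is additive. So $\tau\pi$ is exact.

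\emph{Step 2. A cocycle over $\mb C[z]$.} Let $\tilde d$ be the differential of $\tilde a$. The substitution $\theta\mapsto e\theta$ is a map $e^*$ from the complex of $\tilde a$ to that of $a$. It is an isomorphism over $\mb C(z)$. Put
$$
\tilde\eta_2=\tint\theta\cdot(e_0^*)^{-1}B_0^*\Omega u\,.
$$
The matrix here has entries in $\mb C[\kappa^{\pm1},z,\mu^{-1}]$, by Lemma \ref{lem:modif}(a). It also equals $-\tilde a_0^*K_0^{-1}(R_0-z)^{-1}\Omega$. Since $\Omega$ is supported on the block $R_0'$, this expression has no pole at any constant value of $z$. Hence $\tilde\eta_2$ is polynomial in $z$. It is $\tilde d_0$-closed, because $\eta_2$ is $d_0$-closed.

We extend $\tilde\eta_2$ degree by degree to a formal $\tilde d$-cocycle $\tilde\eta=\sum_{m\geq2}\tilde\eta_m$, with each $\tilde\eta_m$ polynomial in $z$. Since $\tilde d^2=0$, the obstruction to finding $\tilde\eta_m$ is a class in $H^2(\mc C_m,\tilde d_0)$ over $\mb C[z]$. Lemma \ref{lem:coh} applies, by Lemma \ref{lem:rigid}(a). For $m\geq4$ the group is zero. For $m=3$ it is torsion-free, and the obstruction vanishes over $\mb C(z)$ by Step 1. So $\tilde\eta$ exists.

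\emph{Step 3. Removing the dependence on $z$.} Put $\eta=e^*\tilde\eta$. Its leading term $\eta_2$ does not depend on $z$. Let $m\geq3$, and suppose that the same is true of all terms of degree less than $m$. Since $d$ has degree one in $z$, the equation $d\eta=0$ shows that $d_0\eta_m$ has degree at most one in $z$.

Suppose that $\eta_m$ has degree $k\geq1$ in $z$. Then its top coefficient is $(d_K)_0$-closed. By Lemma \ref{lem:coh} for $K_0B_0$, it equals $(d_K)_0g$ with $g\in\mc C^0_m$. Adding $\tilde d(z^{k-1}g)$ to $\tilde\eta$ adds $d(z^{k-1}g)$ to $\eta$. This lowers $k$ and leaves the earlier terms unchanged. By induction we may assume that $\eta$ is independent of $z$. Then $d_H\eta=d_K\eta=0$.

\emph{Step 4. The Hamiltonian.} By (q1) and \eqref{eq:odd}, $K_0^{-1}\Omega$ is a selfadjoint difference operator. So $\eta_2=-(d_K)_0h_2$ with $h_2=\frac12\tint u\cdot K_0^{-1}\Omega u$. Since $H^1(\mc C_m,(d_K)_0)=0$ for $m\geq3$, we can complete $h_2$ to a formal functional $h$ with $\eta=-d_Kh$. By Lemma \ref{lem:inv}(b), we have $\eta=\tint B\theta\cdot Y$ with $Y=K\delta h$, and $Y$ preserves $H$ and $K$.

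Finally, write $\tilde\eta=\tint\theta\cdot\tilde y$, so that $B^*Y=e^*\tilde y$. By Lemma \ref{lem:modif}(c), the vector $(BJ)^*Y=(eJ)^*\tilde y$ is divisible by $\mu$ and has degree less than $\deg\mu$ in $z$. So it vanishes. Its top coefficient gives $\Gamma^*N^*Y=0$. By Lemma \ref{lem:inj}, $N^*Y=0$.
\end{proof}

\section{Locality, convergence and conservation}\label{sec:5}

For a vector field $X$ preserving $H$ and $K$, put
$$
E_X=G^{-1}D_XG-G^{-1}X(G)\,.
$$
By \eqref{eq:lax}, $X(G^{-1}RG)=[E_X,G^{-1}RG]$. The same relation holds for $\mu(G^{-1}RG)=\mu(R')\oplus0$, and $\mu(R')$ is invertible. Hence $E_X$ is block diagonal:
\begin{equation}\label{eq:E}
E_X=E_X'\oplus E_X''\,,\qquad X(R')=[E_X',R']\,.
\end{equation}
By \eqref{eq:split}, the last $r$ rows of $E_X$ are $(N^*D_X+X(N^*))G$. Suppose that $N^*X=0$. Then $N^*D_Xw=-(\partial_wN^*)X$. So the order of $E_X''$ is bounded independently of $X$, and $(E_X'')_0=0$ if $X(0)=0$.

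In the rest of this section, $h$ and $Y$ are as in Proposition \ref{prop:formal}, and $\xi=\delta h$.

\subsection{Locality}

\begin{lemma}\label{lem:order}
The series $Y$ and $\xi$ depend on finitely many variables.
\end{lemma}

\begin{proof}
We work on the original lattice, where $\Theta$ has the form given in Proposition \ref{prop:dich}(I). The degree of a term means its degree at each point of the orbit of $\mathbf u$. Let $E_Y'=\sum_kE_k$ and $\Theta=\sum_k\Theta_k$ be the expansions by degree. Each $E_k$ has finite order. We claim that $\ord E_k\leq n:=\max(\ord E_0,0)$ for all $k$.

Otherwise, take the least $k\geq1$ with $n':=\ord E_k>n$. Choose a block $(i,j)$ of $E_k$ of the form $\epsilon S^{n'}+\cdots$ with $\epsilon\neq0$. By \eqref{eq:E}, $Y(\Theta)=[E'_Y,\Theta]$. In degree $k$ this reads
$$
[E_k,\Theta_0]=Y(\Theta)_k-\sum_{l=1}^k[E_{k-l},\Theta_l]\,.
$$
The $(i,j)$ block of the right-hand side has order at most $n-\min(n_i,n_j)$. Consider the coefficient of $S^{n'-\min(n_i,n_j)}$ in the same block on the left. It is
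$$
\epsilon\,S^{n'}(M_{j,0})\,,\qquad-M_{i,0}\,S^{-n_i}(\epsilon)\,,\qquad\text{or the sum of the two}\,,
$$
according as $n_j<n_i$, $n_i<n_j$ or $n_i=n_j$. At each point of the orbit, $M_{i,0}$ and $M_{j,0}$ are invertible constant matrices. So this coefficient is non-zero in the first two cases. In the third case, its vanishing would make the set of sites on which $\epsilon$ depends invariant under translation by $n_i>0$. That set is finite, and it is non-empty since $k\geq1$. This contradiction proves the claim.

The order of $E_Y''$ is bounded too, so the order of $D_Y$ is bounded. The same follows for
$$
D_Y^*=K^{-1}\big(Y(K)-D_YK\big)\,.
$$
Thus $D_Y$ is a finite Laurent polynomial in $S$, which means that $Y$ depends on finitely many variables. Differentiating $K\xi=Y$, we get $KD_\xi w=D_Yw-(\partial_wK)\xi$. So $D_\xi$ has bounded order. Since it is selfadjoint, $\xi$ also depends on finitely many variables.
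\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lem:conv}
We have $Y,\xi\in\mc O^\ell$ and $h\in\mc O/(S-1)\mc O$.
\end{lemma}

\begin{proof}
Fix an index $\alpha$. By Lemma \ref{lem:order}, the infinite matrix $\mathsf Z=\partial_\alpha D_Y$ is supported in a finite window. Differentiate the equations $\mc L_YK=0$ and $B^*(\mc L_YH)B=0$ once, using \eqref{eq:loc2}, and differentiate $N^*Y=0$ twice. We find that the entries of
$$
\mathsf ZK+K\mathsf Z^*\,,\qquad B^*\mathsf ZA-A^*\mathsf Z^*B\,,\qquad N^*\mathsf Z
$$
are finite $\mc O$-linear combinations of shifts of the entries of $Y$ and of their first derivatives.

On matrices supported in the window, these three expressions define a linear map given by a finite matrix over $\mc O$. It is injective at $u=0$, by Lemma \ref{lem:rigid}(b). Hence it has a left inverse over $\mc O$, and the entries of $\mathsf Z$ are linear combinations of the same kind. The same argument applies to the finitely supported sequence $\partial_\alpha\xi$, since $K\partial_\alpha\xi=\partial_\alpha Y-(\partial_\alpha K)\xi$ and $K_0$ is injective on such sequences.

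Let $\mathbf y$ be the finite vector formed by the entries of $Y$, their non-zero first derivatives, and the entries of $\xi$. We have shown that each $\partial_\alpha\mathbf y$ is a finite $\mc O$-linear combination of shifts of $\mathbf y$. Therefore
$$
\sum_\alpha u^\alpha\partial_\alpha\mathbf y=\sum_mc_m\,S^m\mathbf y\,,
$$
where the sum is finite and the $c_m$ are matrices over $\mc O$ vanishing at $0$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative and $S$-invariant. Comparing terms of degree $k$, we get
$$
k\|\mathbf y_k\|\leq C\sum_{j=1}^kC^j\|\mathbf y_{k-j}\|
$$
for some constant $C$. So $\|\mathbf y_k\|$ grows at most geometrically, and $\mathbf y$ converges. A density of $h$ is $\int_0^1u\cdot\xi(tu)\,dt$.
\end{proof}

\subsection{Conservation}

The next statement needs some care because $X$ is not assumed to vanish at the base point.

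\begin{lemma}\label{lem:cons}
We have $X(h)=0$ for all $X\in\mf S$.
\end{lemma}

\begin{proof}
Put $v=X(0)$ and $Z=X(Y)-Y(X)\in\mf S$. By (q3), $Z(0)=\Omega(1)v=0$. We shall prove that $Z=0$ by means of Lemma \ref{lem:rigid}(c).

First we check that $N^*Z=0$. Since $N^*Y=0$, we have $N^*Z=-TY$ with $T=X(N^*)+N^*D_X$. Applying $X$ to $N^*\mu(R)=0$ and using \eqref{eq:lax}, we get $T\mu(R)=0$. By \eqref{eq:split}, $T=T'N^*$ for some $T'$. Moreover $T'=T(N')^*$ is a difference operator. So $TY=0$.

It follows that $(E_Z'')_0=0$. To see that $Z$ has no linear term, it remains to show that $\zeta=(E_Z')_0$ vanishes. By \eqref{eq:E}, $\zeta$ commutes with $R_0'$. Hence it commutes with $\Omega'=(E_Y')_0=\omega(R_0',\kappa)$.

Let $F(z,y)\in\mb C[z,y]$ be the minimal polynomial of $\omega\in\mc B_s$ over $\mb C(z)$, with denominators cleared. It has no multiple roots in $y$. So $F(R_0',\Omega')=0$, and $F_y(R_0',\Omega')$ is invertible. Put
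$$
W=F(R',E_Y')\,,
$$
with the powers of $R'$ written on the left. Then $W_0=0$.

The derivation $\nabla=X-\ad E_X'$ kills $R'$. The standard identity
$$
D_Z=X(D_Y)-Y(D_X)+[D_Y,D_X]
$$
holds also with $E$ in place of $D$, and gives $\nabla E_Y'=E_Z'+Y(E_X')$. Since $Y(0)=0$ and $W_0=0$, we obtain
\begin{equation}\label{eq:zeta}
F_y(R_0',\Omega')\,\zeta=(\nabla W)_0=X(W)_0\,.
\end{equation}

To compute the right-hand side, let $w$ be the sequence $(x^nv)_{n\in\mb Z}$. For an operator $T$, the $(m,m+k)$ block of $(\partial_wT)_0$ has the form $x^mt_k(x)$, with $t_k$ a Laurent polynomial. Put $T_1=\sum_kt_k(x)\kappa^k$. Then
$$
(TT')_1=T_1\,T_0'(\kappa)+T_0(x\kappa)\,T_1'\,,\qquad X(T)_0=T_1\big|_{x=1}\,.
$$
We expand these symbols in $\mb C((\kappa^{-1}))[[x-1]]$.

The commutator $[W,R']$ is a sum of products, each containing the factor $[E_Y',R']=Y(R')$. This factor vanishes at $u=0$. Its derivative along $w$ at $u=0$ is the derivative of $R'$ along the sequence $\Omega w=(x^n\Omega(x)v)$. By (q3), this is divisible by $(x-1)^\nu$. Hence
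$$
W_1R_0'(\kappa)-R_0'(x\kappa)W_1\equiv0\mod(x-1)^\nu\,.
$$
By Cramer's rule and the definition of $\nu$, the symbol $W_1$ vanishes at $x=1$. So $\zeta=0$ by \eqref{eq:zeta}, and $Z=0$ by Lemma \ref{lem:rigid}(c).

Now $X(h)=\tint f$ with $f=X\cdot\xi$. Since $X$ preserves $K$, we have $K\delta f=Z=0$. By (q1), $(\delta f)(0)=(K_0^{-1}\Omega)(1)v=0$. So $\delta f=0$ by Lemma \ref{lem:inj}. Since $f(0)=0$, we conclude that $\tint f=\tint\int_0^1u\cdot(\delta f)(tu)\,dt=0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Case (II) was settled in Section \ref{sec:base}. In case (I), Proposition \ref{prop:formal} and Lemmas \ref{lem:conv} and \ref{lem:cons} attach to each $\omega\in\mc W_q$ an element of $\mc H$ with quadratic part $\frac12\tint u\cdot K_0^{-1}\Omega u$. The map $\omega\mapsto\Omega$ is injective, and $\mc W_q$ is infinite-dimensional by Lemma \ref{lem:add}.
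\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Bi-Hamiltonian equations lie in $\mf S$, so they conserve $\mc H$. For $h,h'\in\mc H$ we have $\{h,h'\}_K=(K\delta h)(h')=0$ by \eqref{eq:calH}.

Suppose that $\delta h=Bf$, so that the $H$-Hamiltonian vector field $Af$ is defined. Lemma \ref{lem:inv}(c) gives $\mc L_{Af}H=0$ and $\mc L_{Af}K=-\mc L_{K\delta h}H=0$. So $Af\in\mf S$, and $\{h,h'\}_H=(Af)(h')=0$.

For $X\in\mf S$ we have $[X,K\delta h]=K\delta X(h)=0$. The map $h\mapsto K\delta h$ has a finite-dimensional kernel, by Lemma \ref{lem:inj}. So the flows span an infinite-dimensional central subalgebra.

Finally, let $\ell=1$. The skewfield $\mc F(S)$ has no zero divisors, so $R$ is either constant or transcendental.
\end{proof}

\begin{remark}
In case (I) the hierarchy moves all the modes on which $R$ is transcendental. Indeed, by the last claim of Lemma \ref{lem:add}, a generic $\omega\in\mc W_q$ vanishes at no multiplier. For such $\omega$, the linear part $\Omega$ of the flow is invertible on the block $R_0'$.
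\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The multiplicative $W$-algebras}

\begin{example}
Let $n\geq2$. The multiplicative $W$-algebra $\mc W_n$ of \cite[Sec.~9.4]{DSKVW19} has fields $u_1,\dots,u_{n-1}$ and two compatible brackets:
\begin{align*}
\{{u_i}_\lambda u_j\}_K&=\big((\lambda S)^{-i}-\lambda^j\big)u_{i+j}\,,\\
\{{u_i}_\lambda u_j\}_H&=\Big(\sum_{k=1}^j-\sum_{k=i}^{i+j-1}\Big)u_k(\lambda S)^{k-i}u_{i+j-k}\\
&\quad+u_j\frac{((\lambda S)^n-(\lambda S)^j)(1-(\lambda S)^{-i})}{(\lambda S)^n-1}\,u_i\,.
\end{align*}
Here $u_n=1$ and $u_k=0$ for $k>n$. The structure $K$ is local. It is triangular with respect to the antidiagonal, where its entries are non-zero and have constant coefficients. So it is non-degenerate, and the coefficients of $R$ are difference polynomials.

Evaluate at the constant configuration $u_1=1$, $u_2=\dots=u_{n-1}=0$. The non-zero entries of $K$ are those with $i+j=n$. The non-zero entries of $H$ are those with $i+j=n+1$ or $i=j=1$. Up to a sign and a power of $\kappa$, we find
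$$
\det R=\frac{(\kappa^{n-1}-1)^{n-1}(\kappa-1)}{(\kappa^n-1)^n}\,.
$$
This is not constant, so $R$ is transcendental.

The Miura map defining the local subalgebra $\mc A_n$ of \cite[Sec.~9.4]{DSKVW19} has a non-degenerate Fr\'echet derivative. So the recursion operator of $\mc A_n$ is conjugate to $R$, and is transcendental too. By Corollary \ref{cor:main}, all bi-Hamiltonian equations of $\mc W_n$ and of $\mc A_n$ are integrable. They include the equations of \cite[Sec.~4.3, 9.4]{DSKVW19}, first found in \cite{MBW13}. Hierarchies for these particular lattices have since been obtained by explicit constructions; see \cite{CMB19,Car26}.
\end{example}

\subsection{Sharpness}

\begin{example}
Let $K_1,K_2$ be non-degenerate local Poisson structures in two separate sets of fields. Take $K=K_1\oplus K_2$ and $H=K_1\oplus2K_2$. Then $(R-1)(R-2)=0$, and any two uncoupled Hamiltonian equations form a bi-Hamiltonian system. A functional conserved by all these systems is a Casimir of $K$. So $\mc H$ is finite-dimensional, and the assumption on $R$ cannot be dropped.
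\end{example}

\begin{example}
Let $\ell=1$, $U=\mb C$, $K=u(S-S^{-1})\circ u$ and $H=u(S^2-S^{-2})\circ u$. In the variable $w=\log u$ we have $R=S+S^{-1}$. All the traces $\Tr R^n$ are constant. By \eqref{eq:lax}, the Fr\'echet derivative of an element of $\mf S$ commutes with $S+S^{-1}$, so the element is affine in $w$. The integrals given by Theorem \ref{thm:main} are quadratic in $\log u$. Hence the densities cannot in general be taken in $\mc F$.
\end{example}

\begin{example}
Let $\ell=2$ and $T=S+S^{-1}$. Take
$$
K=(S-S^{-1})\,\mathrm{diag}(1,T)\,,\qquad H=(S-S^{-1})\,\mathrm{diag}(T,1)\,.
$$
The equation $\frac{du}{dt}=(S-S^{-1})Tu$ is bi-Hamiltonian, and $R=\mathrm{diag}(T,T^{-1})$ is transcendental. For any basis of the pencil the recursion operator is $\varphi(R)$, with $\varphi$ a M\"obius transformation. Its iterates keep the equation local only if both $\varphi(T)$ and $\varphi(T^{-1})$ are Laurent polynomials in $S$. The pole of $\varphi$ would then be both at $\infty$ and at $0$. So every Lenard--Magri sequence through this equation terminates, although the equation is integrable.
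\end{example}

\begin{thebibliography}{DSKVW20}

\bibitem[BDSK09]{BDSK09} A.~Barakat, A.~De Sole, V.~G.~Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. \textbf{4} (2009), 141--252.

\bibitem[CMB19]{CMB19} A.~Calini, G.~Mar\'i Beffa, \emph{Integrable evolutions of twisted polygons in centro-affine $\mb R^m$}, arXiv:1909.13435.

\bibitem[Car17]{Car17} S.~Carpentier, \emph{A sufficient condition for a rational differential operator to generate an integrable system}, Jpn. J. Math. \textbf{12} (2017), 33--89.

\bibitem[Car26]{Car26} S.~Carpentier, \emph{Arithmetic supports of Lax difference hierarchies}, arXiv:2606.24273.

\bibitem[CMW19]{CMW19} S.~Carpentier, A.~V.~Mikhailov, J.~P.~Wang, \emph{Rational recursion operators for integrable differential-difference equations}, Comm. Math. Phys. \textbf{370} (2019), 807--851.

\bibitem[CMW20]{CMW20} S.~Carpentier, A.~V.~Mikhailov, J.~P.~Wang, \emph{PreHamiltonian and Hamiltonian operators for differential-difference equations}, Nonlinearity \textbf{33} (2020).

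\bibitem[CV24]{CV24} M.~Casati, D.~Valeri, \emph{Multi-component Hamiltonian difference operators}, arXiv:2412.11772.

\bibitem[CW20]{CW20} M.~Casati, J.~P.~Wang, \emph{A Darboux--Getzler theorem for scalar difference Hamiltonian operators}, Comm. Math. Phys. \textbf{374} (2020).

\bibitem[DSK13a]{DSK13a} A.~De Sole, V.~G.~Kac, \emph{Non-local Poisson structures and applications to the theory of integrable systems}, Jpn. J. Math. \textbf{8} (2013), 233--347.

\bibitem[DSK13b]{DSK13b} A.~De Sole, V.~G.~Kac, \emph{The variational Poisson cohomology}, Jpn. J. Math. \textbf{8} (2013), 1--145.

\bibitem[DSKT14]{DSKT14} A.~De Sole, V.~G.~Kac, R.~Turhan, \emph{A new approach to the Lenard--Magri scheme of integrability}, Comm. Math. Phys. \textbf{330} (2014), 107--122.

\bibitem[DSKVW19]{DSKVW19} A.~De Sole, V.~G.~Kac, D.~Valeri, M.~Wakimoto, \emph{Local and non-local multiplicative Poisson vertex algebras and differential-difference equations}, Comm. Math. Phys. \textbf{370} (2019), 1019--1068.

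\bibitem[DSKVW20]{DSKVW20} A.~De Sole, V.~G.~Kac, D.~Valeri, M.~Wakimoto, \emph{Poisson $\lambda$-brackets for differential-difference equations}, Int. Math. Res. Not. (2020); arXiv:1806.05536.

\bibitem[GD79]{GD79} I.~M.~Gelfand, I.~Ya.~Dorfman, \emph{Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. \textbf{13} (1979), 248--262.

\bibitem[Kup87]{Kup87} B.~A.~Kupershmidt, \emph{Is a bi-Hamiltonian system necessarily integrable?}, Phys. Lett. A \textbf{123} (1987), 55--59.

\bibitem[LZ13]{LZ13} S.-Q.~Liu, Y.~Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies I: a special case}, Comm. Math. Phys. \textbf{324} (2013), 897--935.

\bibitem[Mag78]{Mag78} F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem[MM84]{MM84} F.~Magri, C.~Morosi, \emph{A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson--Nijenhuis manifolds}, Quaderno S 19, Universit\`a di Milano, 1984.

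\bibitem[MBW13]{MBW13} G.~Mar\'i Beffa, J.~P.~Wang, \emph{Hamiltonian evolutions of twisted polygons in $\mb{RP}^n$}, Nonlinearity \textbf{26} (2013), 2515--2551.

\bibitem[MNW22]{MNW22} A.~V.~Mikhailov, V.~S.~Novikov, J.~P.~Wang, \emph{Perturbative symmetry approach for differential-difference equations}, Comm. Math. Phys. \textbf{393} (2022).

\bibitem[Olv90]{Olv90} P.~J.~Olver, \emph{Canonical forms and integrability of bi-Hamiltonian systems}, Phys. Lett. A \textbf{148} (1990), 177--187.

\bibitem[SW98]{SW98} J.~A.~Sanders, J.~P.~Wang, \emph{On the integrability of homogeneous scalar evolution equations}, J. Differential Equations \textbf{147} (1998), 410--434.

\bibitem[Wan09]{Wan09} J.~P.~Wang, \emph{Lenard scheme for two-dimensional periodic Volterra chain}, J. Math. Phys. \textbf{50} (2009), 023506.

\bibitem[Yam06]{Yam06} R.~Yamilov, \emph{Symmetries as integrability criteria for differential difference equations}, J. Phys. A \textbf{39} (2006), R541--R623.

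\bibitem[ZS80]{ZS80} V.~E.~Zakharov, E.~I.~Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D \textbf{1} (1980), 192--202.

\end{thebibliography}

\end{document}
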